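# The Complexity of Approximately Counting Homomorphisms and Retractions to Almost All Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximately counting homomorphisms to a fixed non-trivial connected graph $H$ is at least as hard as #BIS. When $H$ is bipartite or has loops, the true complexity is known only in special cases. We determine it for almost all graphs. For a random graph $H$ on $n$ vertices, with any pattern of loops, and for a random bipartite graph $H$, the problem is #SAT-equivalent, even on bipartite inputs. We also locate the input degree at which hardness begins. Counting homomorphisms and counting retractions both have an FPTAS up to degree $\log_2 n-O(\log\log n)$, and both are NP-hard to approximate within an exponential factor from degree $\log_2 n+O(1)$ onwards. Finally, we prove that the three-particle Widom–Rowlinson problem, left unclassified by Dyer, Goldberg, Greenhill and Jerrum, is #SAT-equivalent. This gives a trichotomy for all reflexive trees.

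## 1 Introduction

A *homomorphism* from a graph $G$ to a graph $H$ assigns a vertex of $H$, called a *colour*, to each vertex of $G$, so that adjacent vertices receive adjacent colours. If $H$ is a triangle, these are the proper 3-colourings of $G$. If $H$ is an edge with one loop, they are the independent sets of $G$. In the *retraction* problem, the input may also prescribe the colours of some vertices. We write $\#\mathrm{Hom}(H)$ and $\#\mathrm{Ret}(H)$ for the two counting problems, and add a subscript $\Delta$ when the input has maximum degree at most $\Delta$.

Dyer, Goldberg, Greenhill and Jerrum [5] identified three levels of difficulty in approximate counting. Some problems have efficient approximation schemes. Some are equivalent, under approximation-preserving reductions, to #BIS, which counts independent sets in bipartite graphs. Others are equivalent to #SAT, and so have no efficient scheme unless NP = RP.

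For connected $H$, the problem $\#\mathrm{Hom}(H)$ is #BIS-hard unless $H$ is a reflexive clique or an irreflexive complete bipartite graph [10]. Focke, Goldberg and Živný [8] classified $\#\mathrm{Ret}(H)$ for square-free $H$ and found a large family of graphs for which both problems are #BIS-equivalent. They point out that the homomorphism problem remains mostly open, even for some graphs on four vertices. The distinction between the two upper levels has since become more important, because Liu and Yin [16] have shown that #BIS can be approximated in time $\exp(\widetilde O(|V(G)|^{1/3}))$.

We determine the level for almost every $H$. Let $\mathcal G(n,p)$ be the random graph on $n$ vertices with edge probability $p$. Let $\mathcal B(n,p)$ be the random bipartite graph with edge probability $p$ and two parts of size $n$. Call a counting problem *exponentially hard* if, for some $c>0$, it is NP-hard to approximate within a factor $e^{c|V(G)|}$. Exponentially hard problems in #P are #SAT-equivalent (see Section 1.2).

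**Theorem 1.** *Fix $p\in(0,1)$ and let $b=1/p$. There is a constant $C$ such that the following holds with probability tending to 1 as $n\to\infty$. Let $H$ be drawn from $\mathcal B(n,p)$, or let $H$ be drawn from $\mathcal G(n,p)$ and then given loops on an arbitrary set of vertices. Then, for every $\Delta$:*

*i) If $\Delta\le \log_b n-9\log_b\ln n$, then $\#\mathrm{Hom}_\Delta(H)$ and $\#\mathrm{Ret}_\Delta(H)$ have an FPTAS.*

*ii) If $\Delta\ge \log_b n+C$, then $\#\mathrm{Hom}_\Delta(H)$ is exponentially hard, even on bipartite inputs.*

*iii) If $\Delta\ge \log_b n-\log_b\ln n+C$, then $\#\mathrm{Ret}_\Delta(H)$ is exponentially hard, even on bipartite inputs.*

So both problems pass from an FPTAS to #SAT-equivalence at degree $(1+o(1))\log_b n$. For retractions the transition occurs at $\log_b n-\Theta(\log\log n)$. Taking $p=1/2$ gives the following.

**Corollary 2.** *The problem $\#\mathrm{Hom}(H)$ is #SAT-equivalent for almost all graphs with loops allowed, for almost all reflexive graphs, and for almost all bipartite graphs on two given parts of equal size.*

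Item ii) is the main step. A bipartite input can always be folded onto one edge of $H$, and no colours can be prescribed, so there is no hard decision problem to start from. Our reduction does not try to control any individual colour. It stores a bit in a *pair* of input vertices, namely whether the two receive the same colour. Giving the pair about $\log_b n$ common neighbours makes both values of the bit comparably likely.

Two pairs can then be joined in two ways. The table shows how many distinct edges of $H$ each way requires.

| Connection | neither pair is monochromatic | exactly one is | both are |
|---|---|---|---|
| perfect matching | 2 | 2 | 1 |
| $K_{2,2}$ | 4 | 2 | 1 |

Each distinct edge costs a factor $p$. Hence the matching correlates the two bits positively, and the $K_{2,2}$ correlates them negatively. Having both signs across the bipartition is enough to encode MAX-CUT.

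Items i) and ii) use only the sizes of common neighbourhoods in $H$, and we prove them in that deterministic form. For example, item ii) also holds for all sufficiently large Paley graphs, with or without loops.

Our second result concerns small square-free graphs. Let $\mathrm{WR}_q$ be the reflexive star with $q$ leaves. Homomorphisms to it are the configurations of the $q$-particle Widom–Rowlinson model. Dyer et al. [5] showed that $\#\mathrm{Hom}(\mathrm{WR}_q)$ is #BIS-equivalent for $q=2$ and #SAT-equivalent for $q\ge4$. For the four-vertex graph $\mathrm{WR}_3$ they obtained only #BIS-hardness, and we know of no later resolution.

**Theorem 3.** *The problem $\#\mathrm{Hom}(\mathrm{WR}_3)$ is exponentially hard. Moreover, $\#\mathrm{Hom}(H)$ is #SAT-equivalent for every reflexive triangle-free graph $H$ in which some vertex has at least three neighbours other than itself.*

**Corollary 4.** *Let $H$ be a reflexive tree.*

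*i) If $H$ has at most two vertices, then $\#\mathrm{Hom}(H)$ is in FP.*

*ii) Otherwise, if $H$ is a path, then $\#\mathrm{Hom}(H)$ is #BIS-equivalent.*

*iii) Otherwise, $\#\mathrm{Hom}(H)$ is #SAT-equivalent.*

These results fall short of a classification of all graphs. Theorem 1 concerns targets of constant density, and it leaves a window of $O(\log\log n)$ degrees undecided.

### 1.1 Related Work

Exact counting of homomorphisms was classified by Dyer and Greenhill [6]. If $H$ is irreflexive and not bipartite, then deciding whether a homomorphism exists is NP-complete [14], so $\#\mathrm{Hom}(H)$ is #SAT-equivalent [5]. That argument gives nothing if $H$ has a loop, if $H$ is bipartite, or if the input is bipartite. Theorem 1 covers all three cases.

Approximate counting is fully classified when arbitrary lists of colours are allowed [11]. For retractions it is classified for targets of girth at least five [7] and for square-free targets [8]. The hardness proofs in those papers rely on prescribed colours. Without them, Kelk [15] classified many small graphs. Goldberg and Jerrum [13] found an irreflexive tree that is #SAT-equivalent and other trees that are equivalent to the ferromagnetic Potts model.

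The closest earlier work is that of Galanis, Guo, He, Štefankovič and Vigoda [9], who recently proved that counting proper colourings of bipartite graphs is exponentially hard. We follow their plan of finding a connector with a weak repulsive effect and amplifying it in a reduction from gap MAX-CUT. Their connector is designed for three colours and uses reference vertices. The pair encoding of Section 3.2 needs no reference vertices. We also use their theorem to prove item iii) of Theorem 1.

Our algorithm belongs to the correlation-decay tradition of Weitz [18] and Gamarnik and Katz [12]. Recursing on a sphere around a vertex, rather than on its neighbours, is also the idea behind the sampler of Anand and Jerrum [2]. Lemma 8 is a version of the usual greedy embedding argument for pseudorandom graphs. Lemma 13 adapts the standard greedy construction of small dominating sets in random graphs.

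### 1.2 Preliminaries

Target graphs may have loops, and input graphs are simple. A graph is *reflexive* if all its vertices have loops and *irreflexive* if none do. Loops are ignored in the terms "tree", "path" and "triangle-free". For $S\subseteq V(H)$, let $\Gamma(S)$ be the set of vertices adjacent to every vertex of $S$. We write $\hom(G,H)$ for the number of homomorphisms from $G$ to $H$.

**Name:** $\#\mathrm{Hom}_\Delta(H)$.
**Input:** A graph $G$ of maximum degree at most $\Delta$.
**Output:** $\hom(G,H)$.

**Name:** $\#\mathrm{Ret}_\Delta(H)$.
**Input:** A graph $G$ of maximum degree at most $\Delta$, a set $\Lambda\subseteq V(G)$ and a map $\tau\colon\Lambda\to V(H)$.
**Output:** The number of homomorphisms from $G$ to $H$ that extend $\tau$.

The graph $H$ and the bound $\Delta$ are fixed, so constants and exponents in running times may depend on them. An *FPTAS* is a deterministic algorithm that, given an input and $\xi\in(0,1)$, returns the answer within a factor $e^{\pm\xi}$ in time polynomial in the input size and $1/\xi$.

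Every problem in #P has a randomised approximation scheme that uses an NP oracle, and every such problem is AP-reducible to #SAT (see [5, Theorem 1] and its proof, which rests on [17]). An approximation oracle for an exponentially hard problem can simulate the NP oracle. Thus exponentially hard problems in #P are #SAT-equivalent.

Let $\mathrm{mc}(F)$ be the size of a maximum cut of $F$. We use two hardness results.

**Theorem 5** ([1], in the form of [9, Theorem 3]). *There is a constant $g>0$ such that, given a graph $F$ of maximum degree at most 3 and an integer $\kappa$, it is NP-hard to distinguish $\mathrm{mc}(F)\le\kappa$ from $\mathrm{mc}(F)\ge\kappa+g|V(F)|$.*

**Theorem 6** ([9, Theorem 1]). *Counting proper 3-colourings of bipartite graphs of maximum degree at most 4 is exponentially hard.*

The only pseudorandomness property that we need is the following.

**Definition 7.** A graph $H$ is *$(p,\varepsilon,k)$-typical of order $n$* if one of the following holds.

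- $H$ has $n$ vertices, and $|\Gamma(S)|=(1\pm\varepsilon)np^{|S|}$ for every set $S$ with $1\le|S|\le k$.
- $H$ is bipartite with two parts of size $n$, and the same estimate holds for every such $S$ that lies within one part.

In the second case only bipartite inputs have homomorphisms to $H$, and each component of the input can be oriented in two ways. When we count colourings of $G$, we fix these orientations unless we say otherwise. In both cases, therefore, each vertex $v$ has a *domain* of exactly $n$ possible colours, and all colourings respect the domains.

### 1.3 Paper Outline

Section 2 proves a counting lemma for typical graphs and derives the FPTAS from it. Section 3 contains the hardness results, the first of which uses the same lemma. Section 4 shows that random graphs are typical and proves the statements of the introduction.

## 2 Easiness Results

Throughout this section, $H$ is $(p,\varepsilon,\Delta)$-typical of order $n$, the graph $G$ has maximum degree at most $\Delta\ge1$, and

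$$\eta=\varepsilon+\frac{\Delta^2}{np^{\Delta}}<\frac12 .$$

A *pinning* is a colouring $\tau$ of a set $\Lambda\subseteq V(G)$. The vertices in $U=V(G)\setminus\Lambda$ are *free*. An *extension* of $\tau$ is a colouring of $U$ under which every edge with at least one free end maps to an edge of $H$. Edges inside $\Lambda$ are ignored. Let $Z(\tau)$ be the number of extensions.

### 2.1 A Counting Lemma

For $u\in U$, let $k(u)$ be the number of distinct colours on the pinned neighbours of $u$. Let $e(U)$ be the number of edges inside $U$, and put

$$Z_0(\tau)=n^{|U|}\,p^{\,e(U)+\sum_{u\in U}k(u)} .$$

Call an extension *locally injective* if no free vertex has the same colour as another vertex with which it shares a neighbour.

**Lemma 8.** *We have $Z(\tau)\le(1+\eta)^{|U|}Z_0(\tau)$. At least $(1-\eta)^{|U|}Z_0(\tau)$ extensions are locally injective.*

*Proof.* Colour the free vertices in some order $u_1,\dots,u_r$. Let $c_i$ be $k(u_i)$ plus the number of earlier free neighbours of $u_i$. Let $f_i$ be its number of later free neighbours. Then $c_i+f_i\le\Delta$ and $Z_0(\tau)=\prod_i np^{c_i}$.

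Call $u_i$ a *repeat* if it has the same colour as a pinned or earlier vertex with which it shares a neighbour. At most $\Delta^2$ colours make $u_i$ a repeat.

For the lower bound, avoid repeats. When $u_i$ is reached, its coloured neighbours carry exactly $c_i$ distinct colours. It therefore has at least

$$(1-\varepsilon)np^{c_i}-\Delta^2\ge(1-\eta)np^{c_i}$$

admissible colours that are not repeats. Every extension built in this way is locally injective.

For the upper bound, give a valid colouring of $u_1,\dots,u_i$ the weight $w_i=p^{-m_i}$. Here $m_i$ is the number of edges joining repeats among $u_1,\dots,u_i$ to the vertices $u_{i+1},\dots,u_r$. Note that $w_0=w_r=1$.

Fix a valid colouring of $u_1,\dots,u_{i-1}$, and suppose that $x$ of the earlier free neighbours of $u_i$ are repeats. The coloured neighbours of $u_i$ carry at least $c_i-x$ distinct colours, so $u_i$ has at most $(1+\varepsilon)np^{c_i-x}$ admissible colours. The ratio $w_i/w_{i-1}$ is $p^{x-f_i}$ if $u_i$ becomes a repeat and is $p^{x}$ otherwise. Summed over the admissible colours, this ratio is at most

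$$(1+\varepsilon)np^{c_i}+\Delta^2p^{-f_i}\le(1+\varepsilon)np^{c_i}+\Delta^2p^{c_i-\Delta}=(1+\eta)np^{c_i}.$$

So step $i$ multiplies the total weight of all valid partial colourings by at most $(1+\eta)np^{c_i}$. The total weight starts at 1 and ends at $Z(\tau)$. ∎

In particular, every pinning has an extension. Write $\mu^\tau$ for the uniform distribution on extensions and $\mu_v^\tau$ for its marginal at a free vertex $v$.

### 2.2 An FPTAS for Typical Graphs

The colour of a neighbour of $v$ has a large effect on $v$. The next lemma shows that colours at distance two have almost none.

**Lemma 9.** *Let $v$ be free, and suppose that every vertex at distance exactly two from $v$ is pinned. Let $L$ be the set of colours in the domain of $v$ that are adjacent to the colours of all its pinned neighbours. Then $\mu^\tau_v$ is within total variation distance $4\Delta\eta$ of the uniform distribution on $L$.*

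*Proof.* Let $W$ be the set of free neighbours of $v$. All neighbours of $W\cup\{v\}$ outside this set are pinned. The other free vertices therefore do not affect $\mu_v^\tau$, and we may delete them. Put $a=np^{k(v)}$, so that $|L|=(1\pm\varepsilon)a$.

Call $c\in L$ *good* if it is not the colour of a pinned neighbour of any vertex in $W$. There are at least $(1-\varepsilon)a-\Delta^2\ge(1-\eta)a$ good colours.

Pinning $v$ to a good colour removes $|W|$ edges between free vertices and increases $k(u)$ by one for each $u\in W$. It therefore divides $Z_0$ by exactly $a$. By Lemma 8, every good colour $c$ satisfies

$$\mu_v^\tau(c)\ge\frac{(1-\eta)^{|W|}}{(1+\eta)^{|W|+1}\,a}.$$

The uniform distribution on $L$ satisfies the same lower bound. Summing over the good colours, the two distributions share mass at least

$$\Big(\frac{1-\eta}{1+\eta}\Big)^{\Delta+1}\ge1-2(\Delta+1)\eta\ge1-4\Delta\eta. \qquad ∎$$

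**Lemma 10.** *If $\eta\le 1/(16\Delta^3)$, then $\#\mathrm{Ret}_\Delta(H)$ has an FPTAS.*

*Proof.* For each pinning $\tau$, free vertex $v$ and integer $j\ge0$, we define an estimate $\nu^{\tau,j}_v$ of $\mu^\tau_v$. For $j=0$, take the uniform distribution on the domain of $v$.

For $j\ge1$, let $s_1,\dots,s_r$ be the free vertices at distance exactly two from $v$, so that $r\le\Delta^2$. For a colouring $\sigma$ of these vertices, let $\sigma_{<i}$ be its restriction to $s_1,\dots,s_{i-1}$, and set

$$\pi(\sigma)=\prod_{i=1}^r\nu^{\tau\cup\sigma_{<i},\,j-1}_{s_i}\big(\sigma(s_i)\big),\qquad 
\nu_v^{\tau,j}=\sum_\sigma\pi(\sigma)\,\mu_v^{\tau\cup\sigma}.$$

Each $\mu_v^{\tau\cup\sigma}$ can be computed exactly by enumerating the colourings of $v$ and its free neighbours.

Let $E_j$ be the largest total variation distance between $\nu_v^{\tau,j}$ and $\mu_v^\tau$, over all $\tau$ and $v$. Let $\pi^*$ be the joint distribution of the colours of $s_1,\dots,s_r$ under $\mu^\tau$. Then $\mu_v^\tau=\sum_\sigma\pi^*(\sigma)\mu_v^{\tau\cup\sigma}$.

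Coupling $\pi$ and $\pi^*$ one vertex at a time shows that they are within distance $\Delta^2E_{j-1}$. The set $L$ in Lemma 9 does not depend on $\sigma$, so any two of the distributions $\mu_v^{\tau\cup\sigma}$ are within distance $8\Delta\eta$. Hence

$$E_j\le 8\Delta\eta\cdot\Delta^2E_{j-1}\le E_{j-1}/2,$$

and so $E_j\le2^{-j}$.

Each level of the recursion makes at most $\Delta^2n^{\Delta^2}$ calls, which is a constant. The number of operations and the lengths of the rational numbers involved are therefore $2^{O(j)}$, up to a factor polynomial in $|V(G)|$.

To estimate $Z(\tau)$, let $N=|V(G)|$ and take the least $j$ with $2^{-j}\le\xi/(8nN)$. Pin the free vertices one at a time. At each step choose a colour whose estimated probability $\hat q$ is largest, so that $\hat q\ge1/n$. Its true probability is $q=(1\pm\xi/(8N))\hat q$, and pinning this colour multiplies the number of extensions by $q$. The product of the numbers $1/\hat q$ is thus within a factor $e^{\pm\xi}$ of $Z(\tau)$.

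Finally, given an instance of $\#\mathrm{Ret}_\Delta(H)$, return 0 if an edge between pinned vertices is violated. Otherwise estimate $Z(\tau)$. If $H$ is bipartite, treat the components of $G$ separately, with accuracy $\xi/N$. For each component, add the estimates for its at most two orientations that agree with $\tau$. ∎

## 3 #SAT-Hardness Results

### 3.1 Reducing from Maximum Cut

In this section $F$ denotes a graph of maximum degree at most 3 with $N$ vertices. For $\sigma\in\{0,1\}^{V(F)}$, let $\mathrm{cut}(\sigma)$ be the number of edges whose ends receive different values.

**Lemma 11.** *Let $\alpha,\beta>0$ be constants with $\alpha g\ge2\beta+8$. Suppose that from $F$ one can compute, in polynomial time, a graph $G$ with $O(N)$ vertices and a rational number $A$ such that*

$$|\ln\hom(G,H)-A-\alpha\,\mathrm{mc}(F)|\le\beta N .$$

*Then $\#\mathrm{Hom}(H)$ is exponentially hard on the graphs $G$ that arise.*

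*Proof.* An approximation within a factor $e^N$ determines $\alpha\,\mathrm{mc}(F)$ to within $(\beta+1)N$. In the two cases of Theorem 5, this quantity differs by at least $(2\beta+8)N$. Since $|V(G)|=O(N)$, the lemma follows. ∎

In our applications $A$ is a sum of $O(N)$ terms from a fixed finite set of real numbers. Replacing these by fixed rational approximations increases $\beta$ by at most 1, and we do so without further comment.

### 3.2 Homomorphisms to Typical Graphs

**Lemma 12.** *For every $p\in(0,1)$ there are positive integers $R$ and $n_0$ with the following property. Let $n\ge n_0$, $b=1/p$ and $\lambda=\log_b n$. If $H$ is $(p,\varepsilon,6R)$-typical of order $n$ with $\varepsilon\le1/(100R\lambda)$, then $\#\mathrm{Hom}(H)$ is exponentially hard on bipartite graphs of maximum degree at most $\lambda+3R$.*

*Proof.* Let $\varphi(y)=\log_b(1+b^y)$ and $h=\lceil\lambda\rceil-\lambda\in[0,1)$. Put

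$$\delta=\frac{\varphi(h+1)+\varphi(h-1)}2-\varphi(h),\qquad \rho=\frac{\varphi(h+1)-\varphi(h-1)}2 .$$

The function $\varphi$ is strictly convex, and its derivative lies in $(0,1)$. Hence $\rho\in(0,1)$, and by compactness $\delta\ge\delta_0$ for some $\delta_0>0$ that depends only on $p$. For $s,s'\in\{0,1\}$,

$$\varphi(h-s+s')=\varphi(h)+\delta\,\mathbf 1[s\ne s']+\rho\,(s'-s). \tag{1}$$

We choose $R$ at the end of the proof, as a function of $p$ alone, and then take $n_0$ sufficiently large.

**Construction.** Orient the edges of $F$ arbitrarily. Let $d^+(v)$ and $d^-(v)$ be the out-degree and in-degree of $v$. The *core* graph $K$ consists of disjoint pairs of vertices, with no edge inside a pair.

- Each $v\in V(F)$ has a *main pair*, also denoted $v$.
- Each oriented edge $(v,w)$ has $R$ *middle pairs*. Each such pair $m$ is joined to the pair $v$ by a $K_{2,2}$ and to the pair $w$ by a perfect matching.

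To obtain $G$, give each pair $z$ a set of $t_z$ new *outer* vertices, each adjacent to the two vertices of $z$ and to nothing else. For middle pairs $m$ and main pairs $v$, take

$$t_m=\lceil\lambda\rceil-2,\qquad t_v=\Big\lfloor\lambda-R\big((2-\rho)d^+(v)+\rho\,d^-(v)\big)\Big\rfloor .$$

These numbers lie in $[0,\lambda]$ when $n$ is large.

The graph $G$ is bipartite. A vertex of a middle pair has degree $\lceil\lambda\rceil+1$. A vertex of the main pair $v$ has degree

$$t_v+2Rd^+(v)+Rd^-(v)\le\lambda+R\big(\rho\,d^+(v)+(1-\rho)d^-(v)\big)\le\lambda+3R .$$

So $G$ satisfies the degree bound. There are at most $3RN$ pairs, and hence at most $6RN$ core vertices and $3R\lambda N$ outer vertices.

**Weights of patterns.** A *pattern* $s$ assigns a bit $s_z$ to each pair $z$, where $s_z=1$ stands for "monochromatic". Let $K_s$ be the simple graph obtained from $K$ by identifying the two vertices of every pair with $s_z=1$. It is bipartite and has maximum degree at most $6R$. Define

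$$W(s)=n^{|V(K_s)|}\,p^{|E(K_s)|}\prod_z\big(np^{2-s_z}\big)^{t_z}.$$

A middle pair $m$ on the edge $(v,w)$ contributes $(2-s_v)(2-s_m)+(2-s_ms_w)$ edges to $K_s$. Therefore

$$\log_b\frac{W(s)}{W(0)}=\sum_z(t_z-\lambda)s_z+\sum_{m\text{ on }(v,w)}\big(2s_v+2s_m-s_vs_m+s_ms_w\big). \tag{2}$$

For $\sigma\in\{0,1\}^{V(F)}$, let $W^*(\sigma)$ be the sum of $W(s)$ over all patterns that agree with $\sigma$ on the main pairs.

The coefficient of $s_m$ in (2) is $h-s_v+s_w$. The sum over the middle bits thus factorises, and $m$ contributes $\varphi(h-\sigma_v+\sigma_w)$ to $\log_bW^*(\sigma)$. By (1),

$$\log_bW^*(\sigma)=A_0+R\delta\,\mathrm{cut}(\sigma)+\sum_{v\in V(F)}\theta_v\sigma_v, \tag{3}$$

where $A_0=\log_bW(0)+R|E(F)|\varphi(h)$ and

$$\theta_v=t_v-\lambda+R\big((2-\rho)d^+(v)+\rho\,d^-(v)\big)\in(-1,0].$$

**Claim.** *With $M=\max_\sigma W^*(\sigma)$, we have $2^{-N}M\le\hom(G,H)\le8^{N}M$.*

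*Proof of the claim.* We apply Lemma 8 to the graphs $K_s$, with no pinned vertices and with degree bound $6R$. For large $n$ its error parameter satisfies $\eta\le1/(50R)$. Together with the bound on $\varepsilon$, this gives

$$(1+\eta)^{6RN}(1+\varepsilon)^{3R\lambda N}\le2^N,\qquad(1-\eta)^{6RN}(1-\varepsilon)^{3R\lambda N}\ge2^{-N}.$$

If $H$ is bipartite, first fix the orientations of the components of $G$.

For the upper bound, consider the homomorphisms from $K$ to $H$ whose monochromatic pairs are exactly those with $s_z=1$. They correspond to distinct homomorphisms from $K_s$ to $H$. Given one of them, each outer vertex of the pair $z$ has at most $(1+\varepsilon)np^{2-s_z}$ possible colours. So the pattern $s$ contributes at most $2^NW(s)$, and all patterns together contribute at most $4^NM$. The graph $G$ has at most $N$ components, so summing over orientations costs a further factor of at most $2^N$.

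For the lower bound, fix $\sigma$ with $W^*(\sigma)=M$, and let $s$ agree with $\sigma$. Each locally injective homomorphism from $K_s$ to $H$ gives a homomorphism from $K$ to $H$. Each outer vertex of $z$ then has at least $(1-\varepsilon)np^{2-s_z}$ possible colours. This produces at least $2^{-N}W(s)$ homomorphisms from $G$ to $H$.

If $m$ is a middle pair with $s_m=0$, its two vertices share a neighbour in $K_s$, so they receive different colours. The middle bits of $s$ can thus be read off from the homomorphism, and different patterns $s$ give disjoint sets of homomorphisms. Summing over $s$ proves the claim.

By (3), $\log_bM$ lies between $A_0+R\delta\,\mathrm{mc}(F)-N$ and $A_0+R\delta\,\mathrm{mc}(F)$. With the claim, this gives

$$\big|\ln\hom(G,H)-A_0\ln b-R\delta(\ln b)\,\mathrm{mc}(F)\big|\le(\ln b+3\ln2)\,N .$$

The right-hand side does not depend on $R$ or $n$. Since $\delta\ge\delta_0$, we can choose $R$, depending only on $p$, so that Lemma 11 applies. ∎

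In the Paley graph on $n$ vertices, any $j$ vertices have $n/2^j\pm j\sqrt n$ common neighbours [3], and loops change this number by at most $j$. So Lemma 12 applies to all sufficiently large Paley graphs, with $p=1/2$.

### 3.3 Retractions to Random Graphs

With prescribed colours, hardness starts slightly earlier, because a carefully chosen set of colours can have an unusually small common neighbourhood. We write *a.a.s.* for "with probability tending to 1".

**Lemma 13.** *Fix $p$ and let $H$ be as in Theorem 1. A.a.s. there are sets of vertices $T_1=\{x_1,x_2,x_3\}$, $T_2=\{y_1,y_2,y_3\}$, $S_1$ and $S_2$ with the following properties.*

- *The vertex $x_i$ is adjacent to $y_j$ if and only if $i\ne j$.*
- *For $i=1,2$ we have $\Gamma(S_i)=T_i$ and $|S_i|\le\log_bn-\log_b\ln n+O(1)$.*

*Proof.* Reserve a set $X$ consisting of $\lceil\ln n\rceil$ disjoint groups of six vertices. In the bipartite model, take three vertices from each part in every group. Expose the edges inside $X$. Each group independently has a fixed positive probability of containing the required pattern, so a.a.s. we find $T_1$ and $T_2$ in $X$. We now construct $S_1$. The same argument, followed by a union bound, gives $S_2$.

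Expose the edges from $T_1$ to the vertices outside $X$, and let $D=\Gamma(T_1)\setminus X$. A.a.s. $|D|\ge np^3/2$. Put $\gamma=1/(4\ln(1/(1-p)))$, and let $j$ be the least integer with $np^j\le\gamma\ln n$. Let $S'$ consist of the first $j$ vertices of $D$.

Expose the remaining edges at $S'$. Let $Y$ be the set of vertices $y\notin T_1$ that are adjacent to every vertex of $S'\setminus\{y\}$. Whatever the loops are, $T_1\subseteq\Gamma(S')\subseteq T_1\cup Y$.

The probability that $Y$ meets $S'$ is at most $jp^{j-1}=o(1)$. Each vertex outside $T_1\cup S'$ lies in $Y$ with probability at most $p^j$, independently of the others. By the Chernoff bound, a.a.s. $|Y|\le2\gamma\ln n$ and $Y\cap S'=\emptyset$.

No edge between $Y$ and $D\setminus(S'\cup Y)$ has been exposed yet. Each of the at least $np^3/4$ vertices of the latter set has no neighbour in $Y$ with probability at least $(1-p)^{|Y|}\ge n^{-1/2}$, independently. So a.a.s. some such vertex $z$ exists. The set $S_1=S'\cup\{z\}$ then satisfies $\Gamma(S_1)=T_1$, and $|S_1|=j+1$ is as claimed. ∎

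### 3.4 The Widom–Rowlinson Graphs

Label the centre of $\mathrm{WR}_q$ by $0$ and its leaves by $1,\dots,q$. The following reduction works for every $q\ge3$. The new case is $q=3$.

**Lemma 14.** *For every $q\ge3$, the problem $\#\mathrm{Hom}(\mathrm{WR}_q)$ is exponentially hard.*

*Proof.* A *connector* is an edge $xy$ with two pendant vertices attached to each end. The two pendant vertices at an end have $(q+1)^2$ colourings if that end has colour 0, and 4 colourings otherwise. Put $\omega=(q+1)^2/4\ge4$.

Fix a colour $i\ne0$, and say that an end is *restricted* if it may use only the colours $0$ and $i$. Let $s,s'\in\{0,1\}$ indicate which of the two ends are restricted. The connector then has $16\,C_{ss'}$ colourings, where

$$C_{11}=(\omega+1)^2,\qquad C_{01}=C_{10}=C_{11}+(q-1)\omega,\qquad C_{00}=C_{11}+(q-1)(2\omega+1).$$

For $q=3$ these three numbers are $25$, $33$ and $43$. In general,

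$$C_{01}^2-C_{00}C_{11}=(q-1)\big((q-1)\omega^2-(\omega+1)^2\big)>0,$$

because $(1+1/\omega)^2\le25/16<q-1$. Hence

$$\ln C_{ss'}=\ln C_{00}+\delta\,\mathbf 1[s\ne s']-\rho\,(s+s'),$$

where $\delta=\ln C_{01}-\frac12\ln(C_{00}C_{11})>0$ and $\rho=\frac12\ln(C_{00}/C_{11})>0$.

Given $F$ and a large constant $R$, construct $G$ as follows.

- For each $v\in V(F)$, take an independent set $I_v$ of size $a_v$, where $a_v$ is the least positive integer with $2^{a_v}-1\ge e^{\rho R\deg_F(v)}$.
- For each edge $vw$ of $F$, take $R$ connectors. In each of them, join $x$ to all of $I_v$ and $y$ to all of $I_w$.
- Let $M=O(N)$ be the number of vertices so far. Add a clique $Q$ on $k=\lceil M\log_2(q+1)\rceil$ vertices, and join it completely to every $I_v$.

The numbers $\theta_v=\ln(2^{a_v}-1)-\rho R\deg_F(v)$ lie in $[0,\ln3]$.

Apart from the all-zero colouring, the clique $Q$ has $q(2^k-1)$ colourings, and each uses exactly one non-zero colour $i$. Fix one of them. Every $I_v$ must then be coloured from $\{0,i\}$.

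Set $\sigma_v=0$ if $I_v$ is coloured entirely with 0, which happens in one way. Set $\sigma_v=1$ otherwise, which happens in $2^{a_v}-1$ ways. The connector ends attached to $I_v$ are restricted exactly when $\sigma_v=1$. So the chosen colouring of $Q$ has

$$Z'=(16\,C_{00})^{R|E(F)|}\sum_{\sigma\in\{0,1\}^{V(F)}}\exp\Big(R\delta\,\mathrm{cut}(\sigma)+\sum_v\theta_v\sigma_v\Big)$$

extensions to $G$.

The all-zero colouring of $Q$ has at most $(q+1)^M\le2^k$ extensions. Since $Z'\ge1$, it follows that $\hom(G,\mathrm{WR}_q)$ lies between $q(2^k-1)Z'$ and twice this number. Taking $A=\ln(q2^k)+R|E(F)|\ln(16\,C_{00})$, we obtain

$$|\ln\hom(G,\mathrm{WR}_q)-A-R\delta\,\mathrm{mc}(F)|\le N\ln12 .$$

Lemma 11 applies once $R$ is large enough. ∎

## 4 Putting the Pieces Together

It remains to check that random graphs are typical.

**Lemma 15.** *Fix $p$, let $H$ be as in Theorem 1, and put*

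$$\lambda=\log_bn,\qquad k=\lfloor\lambda-9\log_b\ln n\rfloor,\qquad\varepsilon=\frac1{32\lambda^3}.$$

*A.a.s., and for every choice of loops, $H$ is $(p,\varepsilon,k)$-typical of order $n$.*

*Proof.* Let $S$ be a set of $j\le k$ vertices, contained in one part if $H$ is drawn from $\mathcal B(n,p)$. Then $np^j\ge(\ln n)^9$.

The number $X$ of common neighbours of $S$ outside $S$ is binomially distributed, with mean between $np^j-j$ and $np^j$. For every choice of loops, $|\Gamma(S)|$ differs from $X$ by at most $j$. For large $n$ we have $2j\le\varepsilon np^j/2$. The Chernoff bound gives

$$\Pr\big[|X-\mathbb EX|>\varepsilon np^j/2\big]\le2\exp(-\varepsilon^2np^j/12)=\exp\big(-\Omega(\ln^3n)\big).$$

There are only $\exp(O(\ln^2n))$ sets $S$, so a union bound completes the proof. ∎

**Proof of Theorem 1.** Assume that $n$ is large and that the conclusions of Lemmas 13 and 15 hold.

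For item i), we have

$$\varepsilon+\frac{k^2}{np^k}\le\frac1{32\lambda^3}+\frac{\lambda^2}{(\ln n)^9}\le\frac1{16k^3}.$$

Lemma 10 therefore gives an FPTAS for $\#\mathrm{Ret}_k(H)$. This problem includes $\#\mathrm{Ret}_\Delta(H)$ and $\#\mathrm{Hom}_\Delta(H)$ for all $\Delta\le k$.

For item ii), let $R$ be as in Lemma 12. For large $n$ we have $6R\le k$ and $\varepsilon\le1/(100R\lambda)$. So that lemma proves item ii) for any $C\ge3R$.

For item iii), let $F$ be a bipartite graph of maximum degree at most 4, with parts $V_1$ and $V_2$. Attach $|S_i|$ pendant vertices to each $v\in V_i$, and pin them to the distinct colours in $S_i$. This confines $v$ to $\Gamma(S_i)=T_i$.

By the adjacency pattern between $T_1$ and $T_2$, the homomorphisms that extend this pinning correspond bijectively to the proper 3-colourings of $F$. The new graph is bipartite and has $O(|V(F)|)$ vertices. Its maximum degree is at most $\log_bn-\log_b\ln n+O(1)$. Theorem 6 now proves item iii) for a suitable $C$. ∎

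Corollary 2 is item ii) with $p=1/2$, since the loops in Theorem 1 are arbitrary.

**Proof of Theorem 3.** The first statement is Lemma 14. For the second, we use the standard device, found in [5], of selecting the vertices of maximum degree.

Let $q+1\ge4$ be the largest value of $|\Gamma(\{u\})|$ in $H$, and suppose that $r$ vertices attain it. Since $H$ is reflexive and triangle-free, each of their neighbourhoods induces $\mathrm{WR}_q$.

Given $G$, form $G'$ by adding a vertex adjacent to all of $V(G)$ and attaching $t$ pendant vertices to it. Summing over the colour of the added vertex gives

$$\hom(G',H)=r(q+1)^t\hom(G,\mathrm{WR}_q)+E,\qquad 0\le E\le|V(H)|\,q^{\,t+|V(G)|}.$$

Since $\hom(G,\mathrm{WR}_q)\ge1$, a choice of $t=O(|V(G)|+\log(1/\xi))$ makes $E$ at most a $\xi$-fraction of the first term. This is an approximation-preserving reduction from $\#\mathrm{Hom}(\mathrm{WR}_q)$ to $\#\mathrm{Hom}(H)$, and Lemma 14 completes the proof. ∎

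**Proof of Corollary 4.** In item i), $H$ is a reflexive clique, so $\hom(G,H)=|V(H)|^{|V(G)|}$. Item ii) is proved in [5], and it is also a case of [8, Corollary 3]. A tree that is not a path has a vertex with at least three neighbours, so item iii) follows from Theorem 3. ∎

## References

[1] P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. *Theoretical Computer Science* 237, 2000.

[2] K. Anand and M. Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. *SIAM Journal on Computing* 51, 2022.

[3] B. Bollobás and A. Thomason. Graphs which contain all small graphs. *European Journal of Combinatorics* 2, 1981.

[4] S. Janson, T. Łuczak and A. Ruciński. *Random Graphs*. Wiley, 2000. (Chapter 2 contains the Chernoff bounds used above.)

[5] M. Dyer, L. A. Goldberg, C. Greenhill and M. Jerrum. The relative complexity of approximate counting problems. *Algorithmica* 38, 2004.

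[6] M. Dyer and C. Greenhill. The complexity of counting graph homomorphisms. *Random Structures & Algorithms* 17, 2000.

[7] J. Focke, L. A. Goldberg and S. Živný. The complexity of approximately counting retractions. arXiv:1807.00590.

[8] J. Focke, L. A. Goldberg and S. Živný. The complexity of approximately counting retractions to square-free graphs. arXiv:1907.02319.

[9] A. Galanis, H. Guo, Y. He, D. Štefankovič and E. Vigoda. NP-hardness for colorings and antiferromagnetic Potts models on bounded-degree bipartite graphs. arXiv:2612.22636.

[10] A. Galanis, L. A. Goldberg and M. Jerrum. Approximately counting $H$-colorings is #BIS-hard. *SIAM Journal on Computing* 45, 2016.

[11] A. Galanis, L. A. Goldberg and M. Jerrum. A complexity trichotomy for approximately counting list $H$-colorings. *ACM Transactions on Computation Theory* 9, 2017.

[12] D. Gamarnik and D. Katz. Correlation decay and deterministic FPTAS for counting colorings of a graph. *Journal of Discrete Algorithms* 12, 2012.

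[13] L. A. Goldberg and M. Jerrum. The complexity of approximately counting tree homomorphisms. *ACM Transactions on Computation Theory* 6, 2014.

[14] P. Hell and J. Nešetřil. On the complexity of $H$-coloring. *Journal of Combinatorial Theory, Series B* 48, 1990.

[15] S. Kelk. *On the relative complexity of approximately counting $H$-colourings*. PhD thesis, University of Warwick, 2003.

[16] J. Liu and Y. Yin. Approximating #BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657.

[17] L. G. Valiant and V. V. Vazirani. NP is as easy as detecting unique solutions. *Theoretical Computer Science* 47, 1986.

[18] D. Weitz. Counting independent sets up to the tree threshold. *Proceedings of STOC*, 2006.
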